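\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\g}{\gamma}
\newcommand{\La}{\Lambda}
\newcommand{\remark}{\medskip\noindent{\bf Remark.} }

\title{Abstract polymer models with stable pair interactions\\ are dominated by repulsive ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ursell functions of a polymer gas with a stable pair potential $V$ are shown to be bounded, up to the stability factor, by those of the repulsive gas with potential $|V|$. Every convergence criterion for repulsive gases, including that of Fern\'andez and Procacci and the exact one of Shearer, Scott and Sokal, therefore extends to all stable potentials. In general $|V|$ cannot be replaced by its repulsive part $V^+$. For locally stable potentials it can, as far as the zeros of the partition function are concerned, at the optimal price of half the local stability function. The BEG model with infinite range interactions serves as an example.
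\end{abstract}

\section{Introduction}

Many models of statistical mechanics can be rewritten as a gas of polymers, and their analyticity properties then follow from the convergence of the cluster expansion of this gas. For hard core interactions the theory goes back to \cite{GK} and was put in abstract form by Koteck\'y and Preiss \cite{KP}. Their convergence condition was weakened by Dobrushin \cite{D}, by Fern\'andez and Procacci \cite{FP}, and by Jansen and Kolesnikov \cite{JK}. For repulsive interactions, hard or soft, the exact answer is also known. Scott and Sokal \cite{SS}, building on Shearer \cite{Sh}, showed that the expansion converges precisely as long as the partition function stays positive at negative activities.

Less is known when polymers may attract each other. Procacci \cite{P} obtained a condition of Koteck\'y--Preiss type for an arbitrary stable pair potential; see also \cite{PU}. The best condition available for this class comes from the tree graph inequality of Procacci and Yuhjtman \cite{PY}, in the form given by Ueltschi \cite{U}, and it is still of Koteck\'y--Preiss type. The finer criteria exploit the repulsion between polymers that are not joined in the tree, and in these inequalities that repulsion is used up when stability is applied.

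An extension of the Fern\'andez--Procacci criterion to attractive interactions was announced in \cite{P2}. The proved version known to us \cite[Corollary 2.3]{JK} requires the stronger hypothesis of local stability. Local stability also underlies the lattice gas criterion of \cite{N} and the recursive method of \cite{He}. The latter concerns positive activities and is not comparable with results on polydisks.

In this paper we compare a stable gas with a repulsive gas instead of a sum over trees. We prove that the Ursell functions of a stable potential $V$ are dominated, one by one, by those of $|V|$ times the stability factor. The whole repulsive theory then applies to stable potentials with no further hypothesis.

One would like more, namely that attraction should enter only through the stability factor, so that the repulsive part $V^+$ could replace $|V|$. We show that this is false for stable potentials in general, even up to a constant factor. We prove it for locally stable potentials, as a statement on the zeros of the partition function and with the optimal factor. The result reduces to the Lee--Yang theorem \cite{LY} when the only repulsion is self-exclusion, and to the exact criterion of \cite{Sh,SS} when there is no attraction.

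Section 2 describes the model and states the results. In section 3 we prove the domination inequality by deletion and contraction. In section 4 we prove the theorems on zeros. Section 5 contains the examples showing sharpness, and an application to the BEG model studied in \cite{P}.

\section{Polymer gas: notation and results}

\subsection{The model}

Let $\PP$ be a countable set of polymers, with complex activities $z=\{z_\g\}_{\g\in\PP}$. A pair potential is a symmetric function $V:\PP\times\PP\to\mathbb R\cup\{+\infty\}$. We write $V^\pm=\max\{\pm V,0\}$, and call $V$ \emph{repulsive} if $V\ge0$. Two polymers, possibly equal, are \emph{compatible} if $V(\g,\g')<\infty$. The potential is \emph{stable}, with stability function $B:\PP\to[0,\infty)$, if
\begin{equation}\label{stab}
\sum_{1\le i<j\le n}V(\g_i,\g_j)\ge-\sum_{i=1}^nB(\g_i)\qquad\text{for all $n$ and all }(\g_1,\dots,\g_n)\in\PP^n .
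\end{equation}
For finite $\La\subset\PP$ the partition function
\[
\Xi^V_\La(z)=1+\sum_{n\ge1}\frac1{n!}\sum_{(\g_1,\dots,\g_n)\in\La^n}z_{\g_1}\cdots z_{\g_n}\,e^{-\sum_{i<j}V(\g_i,\g_j)}
\]
is then entire. Its logarithm has the Mayer expansion
\begin{equation}\label{mayer}
\log\Xi^V_\La(z)=\sum_{n\ge1}\frac1{n!}\sum_{(\g_1,\dots,\g_n)\in\La^n}\phi^T_V(\g_1,\dots,\g_n)\,z_{\g_1}\cdots z_{\g_n},
\end{equation}
whose coefficients are the Ursell functions
\[
\phi^T_V(\g_1,\dots,\g_n)=\sum_{g\in G_n}\ \prod_{\{i,j\}\in E_g}\big(e^{-V(\g_i,\g_j)}-1\big).
\]
Here $G_n$ is the set of connected graphs on $\{1,\dots,n\}$, and $\phi^T_V=1$ for $n=1$.

For $\rho\in[0,\infty)^\PP$, let $|\log\Xi^V_\La|(\rho)$ denote the series \eqref{mayer} with $|\phi^T_V|$ in place of $\phi^T_V$ and $\rho$ in place of $z$. For $\La$ finite or infinite we also consider the pinned series
\[
\Pi^{\g}_{V,\La}(\rho)=\sum_{n\ge0}\frac1{n!}\sum_{(\g_1,\dots,\g_n)\in\La^n}|\phi^T_V(\g,\g_1,\dots,\g_n)|\,\rho_{\g_1}\cdots\rho_{\g_n}.
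\]
It controls the pressure, since $|\log\Xi^V_\La|(\rho)\le\sum_{\g\in\La}\rho_\g\Pi^\g_{V,\PP}(\rho)$. Products and inequalities between vectors are understood componentwise, and $\partial_\g=\partial/\partial z_\g$.

The \emph{convergence region} of a repulsive potential $W$ is
\[
\RR(W)=\big\{R\in[0,\infty)^\PP:\ |\log\Xi^W_\La|(R)<\infty\text{ for every finite }\La\big\}.
\]
By \cite{SS} (see Lemma \ref{region} below), $R\in\RR(W)$ if and only if $\Xi^W_\La(-tR)>0$ for all finite $\La$ and all $t\in[0,1]$.

\subsection{Results}

Our first result is the following.

\begin{theorem}\label{main}
Let $V$ satisfy \eqref{stab}. Then, for all $n\geq1$ and all $(\g_1,\dots,\g_n)\in\PP^n$,
\begin{equation}\label{dom}
|\phi^T_V(\g_1,\dots,\g_n)|\le e^{\sum_{i=1}^nB(\g_i)}\,|\phi^T_{|V|}(\g_1,\dots,\g_n)| .
\end{equation}
Consequently, if $\rho e^{B}\le R$ for some $R\in\RR(|V|)$, then \eqref{mayer} converges absolutely for $|z|\le\rho$ in every finite volume, and
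\begin{equation}\label{pinned}
\rho_\g\,\Pi^\g_{V,\La}(\rho)\le R_\g\,\Pi^\g_{|V|,\La}(R)\qquad\text{for all }\g\in\PP,\ \La\subset\PP .
\end{equation}
\end{theorem}

Any criterion for repulsive gases can now be inserted. For $W\ge0$ and $\mu\in[0,\infty)^\PP$ put
\[
\varphi^W_\g(\mu)=1+\sum_{n\ge1}\frac1{n!}\sum_{(\g_1,\dots,\g_n)\in\PP^n}\ \prod_{i=1}^n\big(1-e^{-W(\g,\g_i)}\big)\mu_{\g_i}\prod_{1\le i<j\le n}e^{-W(\g_i,\g_j)} .
\]
The Fern\'andez--Procacci criterion states that
\begin{equation}\label{fp}
R_\g\,\varphi^W_\g(\mu)\le\mu_\g\ \text{ for all }\g\quad\Longrightarrow\quad R_\g\,\Pi^\g_{W,\PP}(R)\le\mu_\g\ \text{ for all }\g,
\end{equation}
so that in particular $R\in\RR(W)$. It is proved in \cite{FP} for hard cores; for general $W\ge0$ see \cite{Fa} or \cite[Theorem 2.1 and Corollary 2.3]{JK}. Taking $W=|V|$ and $R=\rho e^B$ we obtain:

\begin{corollary}\label{corfp}
Let $V$ satisfy \eqref{stab}, and suppose that for some $\mu\in[0,\infty)^\PP$
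\begin{equation}\label{newcrit}
\rho_\g\,e^{B(\g)}\,\varphi^{|V|}_\g(\mu)\le\mu_\g\qquad\text{for all }\g\in\PP .
\end{equation}
Then $\rho_\g\,\Pi^\g_{V,\PP}(\rho)\le\mu_\g$ for all $\g\in\PP$.
\end{corollary}

\remark Bounding the factors $e^{-|V(\g_i,\g_j)|}$ by $1$ gives
\begin{equation}\label{py}
\varphi_\g^{|V|}(\mu)\le\exp\Big\{\sum_{\g'\in\PP}\big(1-e^{-|V(\g,\g')|}\big)\mu_{\g'}\Big\}.
\end{equation}
With the right side in place of $\varphi^{|V|}_\g$, condition \eqref{newcrit} is the one that follows from \cite{PY,U}. The further bound $1-e^{-|V|}\le|V|$ on compatible pairs gives Theorem 1 of \cite{P}. When finite, the two sides of \eqref{py} differ as soon as two polymers contributing to the sum, possibly equal, interact with each other.

The inequality of \cite{PY,U} is itself \eqref{dom} followed by the Penrose tree bound \cite{Pe} for $\phi^T_{|V|}$. The criterion of \cite{JK} for locally stable potentials is, after a rescaling of $\mu$, condition \eqref{newcrit} with three factors enlarged: $B$ becomes the full local stability function (at least $2L$ in the notation below, with $L$ optimal), $1-e^{-|V|}$ becomes $|e^{-V}-1|$, and $e^{-|V|}$ becomes $e^{-V}$.

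\medskip
Theorem \ref{main} loses nothing when $V\ge0$ and $B=0$. In section 5.1 we show that its region cannot be enlarged by a constant factor even when all interactions other than self-exclusion are attractive. In particular $\RR(|V|)$ cannot be replaced by $\RR(V^+)$.

The situation changes if $V$ is \emph{locally stable}, that is, if there is $L:\PP\to[0,\infty)$ with
\begin{equation}\label{loc}
\sum_{i=1}^nV(\g_0,\g_i)\ge-2L(\g_0)\qquad\text{whenever $\g_0,\g_1,\dots,\g_n$ are pairwise compatible.}
\end{equation}
The factor $2$ is chosen so that \eqref{stab} holds with $B=L$.

\begin{theorem}\label{ly}
Let $V$ satisfy \eqref{loc}, put $W=V^+$, and let $R\in\RR(W)$. Then, for every finite $\La$ and every $z$ with $|z|e^{L}\le R$, we have $\Xi^V_\La(z)\ne0$ and
\begin{equation}\label{bounds}
\big|z_\g\partial_\g\log\Xi^V_\La(z)\big|\le R_\g\,\Pi^\g_{W,\La}(R)\quad(\g\in\La),\qquad
\big|\log\Xi^V_\La(z)\big|\le-\log\Xi^W_\La(-R).
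\end{equation}
\end{theorem}

Here the logarithm is the branch vanishing at $z=0$. The bounds \eqref{bounds} are those of the gas in which the attraction has been switched off. The factor $e^L$ is optimal, and the first bound does not extend to the series $\Pi^\g_{V,\La}$ (section 5.2).

The two ways of paying for attraction can be combined. This gives a statement that applies to every stable potential.

\begin{theorem}\label{both}
Let $V=A-M$, where $A$ is a stable pair potential with stability function $B$, and $M:\PP\times\PP\to[0,\infty)$ is symmetric. Let $L:\PP\to[0,\infty)$ satisfy
\begin{equation}\label{locM}
\sum_{i=1}^nM(\g_0,\g_i)\le2L(\g_0)\qquad\text{whenever $\g_0,\g_1,\dots,\g_n$ are pairwise compatible.}
\end{equation}
Put $W=|A|$ and let $R\in\RR(W)$. Then, for every finite $\La$ and every $z$ with $|z|e^{B+L}\le R$, we have $\Xi^V_\La(z)\neq0$ and \eqref{bounds} holds.
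\end{theorem}

Theorem \ref{ly} is the case $A=V^+$, $B=0$, $M=V^-$. Indeed, \eqref{locM} follows by applying \eqref{loc} to those $\g_i$ with $V(\g_0,\g_i)<0$.

\remark If each polymer excludes itself and $2L(\g)$ is taken to be the sum of $V^-(\g,\g')$ over \emph{all} $\g'$, the absence of zeros in Theorem \ref{ly} follows from the Lee--Yang theorem by Asano contraction, that is, by a Schur product \cite{As,Hi}. For polymer systems this unrestricted sum is typically infinite. The point of the theorem is that only compatible families enter \eqref{loc}. On the other hand, \eqref{locM} forces $M=0$ when there is no hard core at all. For such potentials Theorem \ref{both} does not enlarge the region of Theorem \ref{main}.

\section{Proof of Theorem \ref{main}}

We use the deletion--contraction relation, as Scott and Sokal \cite{SS} did for repulsive gases, but we apply it to the attractive pairs. Deleting such a pair preserves stability, and contracting it releases exactly the stability factor needed to pay for it.

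\subsection{Deletion and contraction}

Let $I$ be a nonempty finite set, and let $U=(U_{ij})$ assign a value in $\mathbb R\cup\{+\infty\}$ to each two-element subset of $I$. Let $\Phi(U)$ be the sum of $\prod_{\{i,j\}\in E_g}(e^{-U_{ij}}-1)$ over the connected graphs $g$ on $I$.

Fix a pair $\ell=\{k,l\}$. The array $U\backslash\ell$ is obtained by replacing $U_\ell$ with $0$. The array $U/\ell$ is obtained by merging $k$ and $l$ into one point $*$ and setting $(U/\ell)_{*j}=U_{kj}+U_{lj}$. Then
\begin{equation}\label{dc}
\Phi(U)=\Phi(U\backslash\ell)+\big(e^{-U_\ell}-1\big)\,\Phi(U/\ell).
\end{equation}
Indeed, the graphs not containing $\ell$ give the first term. A graph containing $\ell$ is connected if and only if its contraction is. The three ways of joining $j$ to $\{k,l\}$ have total weight $e^{-U_{kj}-U_{lj}}-1$, which gives the second term.

The next two lemmas are known \cite{SS}. We include their short proofs.

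\begin{lemma}\label{rep}
If $U\ge0$, then $(-1)^{|I|-1}\Phi(U)\ge0$ and, for every pair $\ell$,
\begin{equation}\label{dcrep}
|\Phi(U)|=|\Phi(U\backslash\ell)|+\big(1-e^{-U_\ell}\big)\,|\Phi(U/\ell)| .
\end{equation}
Moreover, $|\Phi(U)|$ is a nondecreasing function of each entry of $U\geq0$.
\end{lemma}

\begin{proof}
The sign is correct if $|I|=1$ or $U=0$. In general it follows from \eqref{dc}, by induction on $|I|$ and then on the number of nonzero entries. Hence the two terms of \eqref{dc} have the same sign, which gives \eqref{dcrep}. Neither $U\backslash\ell$ nor $U/\ell$ depends on $U_\ell$, so monotonicity follows.
\end{proof}

\begin{lemma}\label{region}
Let $W\ge0$, $R\ge0$, and let $\La$ be finite. Then $|\log\Xi^W_\La|(R)<\infty$ if and only if $\Xi^W_\La(-tR)>0$ for all $t\in[0,1]$. In that case
\[
|\log\Xi^W_\La|(R)=-\log\Xi^W_\La(-R),\qquad
\Pi^\g_{W,\La}(R)=\frac{(\partial_\g\Xi^W_\La)(-R)}{\Xi^W_\La(-R)}\quad(\g\in\La).
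\]
Both series are nondecreasing in $R$ and in $W$.
\end{lemma}

\begin{proof}
By Lemma \ref{rep}, $|\log\Xi^W_\La|(tR)$ is the Taylor series in $t$ of $-\log\Xi^W_\La(-tR)$, and its coefficients are nonnegative. If $\Xi_\La^W(-tR)>0$ on $[0,1]$, Pringsheim's theorem shows that its radius of convergence exceeds $1$.

Conversely, suppose the series converges at $t=1$. Then $\Xi^W_\La(-tR)$ is the exponential of minus this series for $|t|\le1$, so it is positive on $[0,1]$ and has no zeros in the closed unit disk. Hence the Taylor series of $(\partial_\g\Xi^W_\La/\Xi^W_\La)(-tR)$, which is $\Pi^\g_{W,\La}(tR)$, converges to it at $t=1$. Monotonicity follows from Lemma \ref{rep}.
\end{proof}

\subsection{The domination inequality}

For an array $U$ of arbitrary signs define
\[
E(U)=\max_{\pi}\Big\{-\sum_{C\in\pi}\ \sum_{\{i,j\}\subset C}U_{ij}\Big\},
\]
where $\pi$ runs over the partitions of $I$. The partition into singletons shows that $E(U)\ge0$.

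\begin{proposition}\label{key}
For every array $U$ we have $|\Phi(U)|\le e^{E(U)}\,|\Phi(|U|)|$.
\end{proposition}

\begin{proof}
We argue by induction on $|I|$ and then on the number of negative entries. If there are none, then $U=|U|$ and there is nothing to prove. Otherwise choose $\ell$ with $U_\ell=-a<0$. We have
\begin{equation}\label{three}
E(U\backslash\ell)\le E(U),\qquad E(U/\ell)\le E(U)-a,\qquad |U/\ell|\le|U|/\ell .
\end{equation}
The first inequality holds because $U\backslash\ell\ge U$. For the second, a partition of the contracted set is a partition of $I$ having $\ell$ inside a block, and its energy for $U/\ell$ is its energy for $U$ with the term $U_\ell$ omitted. The third is the triangle inequality.

As in \cite{PY}, write $e^{a}-1=e^a(1-e^{-a})$. By \eqref{dc}, the induction hypothesis, \eqref{three} and the monotonicity in Lemma \ref{rep},
\begin{align*}
|\Phi(U)|&\le e^{E(U)}\,\big|\Phi(|U|\backslash\ell)\big|+e^a(1-e^{-a})\,e^{E(U)-a}\,\big|\Phi(|U/\ell|)\big|\\
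&\le e^{E(U)}\Big[\big|\Phi(|U|\backslash\ell)\big|+(1-e^{-a})\,\big|\Phi(|U|/\ell)\big|\Big].
\end{align*}
By \eqref{dcrep}, the square bracket equals $|\Phi(|U|)|$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

Take $U_{ij}=V(\g_i,\g_j)$. Applying \eqref{stab} to each block of a partition gives $E(U)\le\sum_iB(\g_i)$, so Proposition \ref{key} yields \eqref{dom}. Multiplying \eqref{dom} by the activities and summing, we get $|\log\Xi^V_\La|(\rho)\le|\log\Xi^{|V|}_\La|(R)<\infty$ for finite $\La$, and \eqref{pinned} for all $\La$. \qed

\section{Proof of Theorems \ref{ly} and \ref{both}}

It suffices to prove Theorem \ref{both}. The second bound in \eqref{bounds} follows from the first: if the latter holds with $(tz,tR)$ for all $t\in[0,1]$, then
\[
|\log\Xi^V_\La(z)|\le\int_0^1\sum_{\g\in\La}R_\g\Pi^\g_{W,\La}(tR)\,dt=-\log\Xi^W_\La(-R).
\]

In sections 4.1 to 4.3 the set of polymers is finite, equal to $\La$, and each polymer is incompatible with itself. Configurations are then subsets $S\subset\La$. We call $S$ compatible if its distinct elements are pairwise compatible. We write $z^S=\prod_{x\in S}z_x$ and $B(S)=\sum_{x\in S}B(x)$, and similarly for $L$. For a pair potential $W$, we write $W(S)$ for its sum over the two-element subsets of $S$. These restrictions on the model are removed in section 4.4.

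\subsection{From compatible sets to the whole gas}

The following lemma extends the induction of \cite{Sh,D,SS} to configurations carrying an additional weight $w$. The weight may be complex and need not come from a pair potential.

\begin{lemma}\label{glue}
Let $W\ge0$, and let $w$ be a complex function on the compatible subsets of $\La$. Assume that
\begin{equation}\label{H}
\sum_{S\subset I}w(S)\,y^S\ne0\qquad\text{whenever $I$ is compatible and $|y_x|<1$ for all }x\in I .
\end{equation}
Put $P(y)=\sum_{S\ {\rm compatible}}e^{-W(S)}w(S)\,y^S$. Then, for all $R\in\RR(W)$ and $|y|\le R$,
\[
{\rm(a)}\ \ P(y)\ne0,\qquad\qquad{\rm(b)}\ \ \Big|\frac{\partial_xP(y)}{P(y)}\Big|\le\Pi^x_{W,\La}(R)\quad\text{for all }x\in\La .
\]
\end{lemma}

\begin{proof}
Call a pair $\{x,x'\}$ of distinct polymers interacting if $W(x,x')>0$. We use induction on $|\La|$ plus the number of interacting pairs. The case $\La=\emptyset$ is \eqref{H} with $I=\emptyset$.

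Fix $v\in\La$. Let $\La_0=\La\setminus\{v\}$, and let $y_0$ and $R_0$ be the restrictions of $y$ and $R$ to $\La_0$. Let $P_0$ be the polynomial of the system restricted to $\La_0$, let $Z_0=\Xi^W_{\La_0}$, and put $t_x=e^{-W(v,x)}\in[0,1]$ for $x\in\La_0$. Separating the sets that contain $v$, we get
\[
P(y)=P_0(y_0)+y_v\,Q(ty_0),\qquad Q(\eta)=\sum_{\substack{S\subset\La_0\\ S\cup\{v\}\ {\rm compatible}}}e^{-W(S)}w(S\cup\{v\})\,\eta^S .
\]
In the same way, $\Xi^W_\La(-R)=Z_0(-R_0)(1-R_vq)$ with $q=Z_0(-tR_0)/Z_0(-R_0)$. By Lemma \ref{region},
\begin{equation}\label{q}
R_vq<1,\qquad \Pi^v_{W,\La}(R)=\frac q{1-R_vq}.
\end{equation}

The induction hypothesis applies to $\La_0$. With $c(s)=t+s(1-t)$, $s\in[0,1]$, it gives $P_0(c(s)y_0)\neq0$ and
\[
\Big|\frac d{ds}\log P_0(c(s)y_0)\Big|\le\sum_{x\in\La_0}(1-t_x)R_x\,\Pi^x_{W,\La_0}(c(s)R_0)=-\frac d{ds}\log Z_0(-c(s)R_0).
\]
Integrating over $s$, we obtain
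\begin{equation}\label{ratio}
|P_0(ty_0)|\le q\,|P_0(y_0)| .
\end{equation}

Now define the system \emph{decoupled at $v$}: delete the polymers $x\neq v$ that are incompatible with $v$, and replace $W(v,x)$ by $0$ for the remaining $x\neq v$. Its compatible sets are compatible in the original system, so it satisfies \eqref{H} with the same $w$. Its polynomial, evaluated at $ty_0$ on $\La_0$ and at $\zeta$ on $v$, is $P_0(ty_0)+\zeta Q(ty_0)$; the deleted polymers play no role, because $t_x=0$ for them. Its repulsive partition function at the same point is $(1+\zeta)Z_0(ty_0)$. Hence $(tR_0,r)$ lies in its convergence region for every $r\in[0,1)$.

Suppose that (a) holds for the decoupled system. Then $P_0(ty_0)+\zeta Q(ty_0)\ne0$ for all $|\zeta|<1$, so $|Q(ty_0)|\le|P_0(ty_0)|$. Together with \eqref{ratio} and \eqref{q}, this gives
\[
|P(y)|\ge(1-R_vq)\,|P_0(y_0)|>0,\qquad \Big|\frac{\partial_vP(y)}{P(y)}\Big|\le\frac{q}{1-R_vq}=\Pi^v_{W,\La}(R).
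\]
Thus (a) for the system decoupled at $v$ implies, for the original system, both (a) and (b) at $x=v$.

If $v$ belongs to an interacting pair, the decoupled system is covered by the induction hypothesis. This proves (b) at every such $v$, and it proves (a) provided there is an interacting pair. If there is none, then $\La$ is compatible, $\RR(W)=[0,1)^\La$, and (a) is the hypothesis \eqref{H}. So (a) holds in all cases. Finally, if $v$ belongs to no interacting pair, the system decoupled at $v$ is the original one, for which (a) has just been proved. Hence (b) holds at such $v$ too.
\end{proof}

\remark If $W$ takes only the values $0$ and $+\infty$, then \eqref{H} is also necessary for (a), because $\RR(W)$ contains every $R$ that is supported on a compatible set and has entries less than $1$.

\subsection{The case $A\ge0$}

We recall the Lee--Yang theorem (\cite{LY}; see also \cite[Section 5.1]{R}). If $I$ is finite and $a_{xx'}=a_{x'x}\in[0,1]$, then
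\begin{equation}\label{LYpoly}
\sum_{S\subset I}y^S\prod_{x\in S,\ x'\in I\setminus S}a_{xx'}\ne0\qquad\text{whenever $|y_x|<1$ for all }x\in I.
\end{equation}

Assume $A\ge0$, so that $W=A$, and put $w(S)=e^{M(S)-L(S)}$. Let $I$ be compatible. For $x\in I$, the sum $m_x=\sum_{x'\in I\setminus\{x\}}M(x,x')$ is at most $2L(x)$ by \eqref{locM}. For $S\subset I$,
\[
M(S)=\frac12\sum_{x\in S}m_x-\frac12\sum_{x\in S,\ x'\in I\setminus S}M(x,x').
\]
Therefore $\sum_{S\subset I}w(S)y^S$ is the polynomial \eqref{LYpoly} with $a_{xx'}=e^{-M(x,x')/2}$, evaluated at the points $y_xe^{m_x/2-L(x)}$. These have modulus at most $|y_x|$, so \eqref{H} holds. Since $\Xi^V_\La(z)=P(ze^L)$ and $|z|e^L\le R$, Lemma \ref{glue} proves the theorem in this case.

\subsection{Removing the attractive part of $A$}

Suppose that $A(u,v)=-a<0$, and put $p=1-e^{-a}$. We replace this attraction by a new polymer $m$, which represents $u$ and $v$ bound together.

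Let $\La'=\La\cup\{m\}$. For $X=A$ and for $X=W$, define $X'$ on $\La'$ by
\[
X'(u,v)=0,\qquad X'(m,x)=X(u,x)+X(v,x)\ \ (x\in\La),\qquad X'(m,m)=+\infty,
\]
leaving the other entries unchanged. Note that $m$ is incompatible with $u$ and $v$, and that $|A'|\le W'$. Extend $M$ to $M'$ by $M'(m,x)=M(u,x)+M(v,x)$ and $M'(m,m)=0$, and set $V'=A'-M'$. Extend $z,R,B,L$ to $z',R',B',L'$ by
\begin{align*}
z'_m&=p\,e^{-V(u,v)}z_uz_v, & R'_m&=p\,R_uR_v,\\
B'(m)&=B(u)+B(v)-a, & L'(m)&=L(u)+L(v)-M(u,v).
\end{align*}
The hypotheses, applied to the pair $\{u,v\}$, show that $B'(m)\ge0$ and $L'(m)\ge0$. Also $|z'_m|e^{B'(m)+L'(m)}\le R'_m$.

\medskip\noindent\emph{The hypotheses are preserved.} The compatible sets not containing $m$ are the same as before. On them $A'\ge A$ and $M'=M$, so there is nothing to check.

The map $S\mapsto S^*=(S\setminus\{m\})\cup\{u,v\}$ is a bijection from the compatible sets containing $m$ onto the compatible subsets of $\La$ containing $u$ and $v$. For such $S$,
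\[
A'(S)=A(S^*)+a\ge-B(S^*)+a=-B'(S).
\]
For $x\in S\setminus\{m\}$, the sum of $M'(x,\cdot)$ over $S\setminus\{x\}$ equals the sum of $M(x,\cdot)$ over $S^*\setminus\{x\}$, and so is at most $2L(x)$. For $x=m$ the sum is at most $2L(u)+2L(v)-2M(u,v)=2L'(m)$.

\medskip\noindent\emph{The partition functions are unchanged.} We claim that
\begin{equation}\label{same}
\Xi^{V'}_{\La'}(z')=\Xi^V_\La(z),\qquad \Xi^{W'}_{\La'}(-R')=\Xi^W_\La(-R),
\end{equation}
identically in $z$ and $R$. Only the sets $S$ and $S^*$ above need attention. In the first identity, the new weights of $S$ and $S^*$ are the old weight of $S^*$ multiplied by $p$ and by $e^{-a}$ respectively. In the second, the corresponding factors are $-pe^a$ and $e^a$. In both cases the two factors add up to $1$.

\medskip\noindent\emph{The conclusion is inherited.} Taking logarithms in \eqref{same} gives $|\log\Xi^{W'}_{\La'}|(R')=|\log\Xi^W_\La|(R)$, as an identity between power series in $R$ with nonnegative coefficients. Thus $R'\in\RR(W')\subset\RR(|A'|)$.

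Suppose the theorem holds for the primed system. Then $\Xi^V_\La(z)\neq0$ by \eqref{same}. Let $\epsilon_x=1$ for $x\in\{u,v\}$ and $\epsilon_x=0$ otherwise. Using the chain rule in the first identity of \eqref{same}, then $|A'|\le W'$, and then the chain rule in the second identity, we find
\begin{align*}
|z_x\partial_x\log\Xi^V_\La(z)|&\le R'_x\Pi^x_{|A'|,\La'}(R')+\epsilon_xR'_m\Pi^m_{|A'|,\La'}(R')\\
&\le R'_x\Pi^x_{W',\La'}(R')+\epsilon_xR'_m\Pi^m_{W',\La'}(R')=R_x\Pi^x_{W,\La}(R).
\end{align*}
So the theorem holds for the original system.

\medskip\noindent\emph{The procedure terminates.} Give each original polymer $x$ the support $\{x\}$, and give each new polymer the union of the supports of its two parents. Polymers with intersecting supports are incompatible, since this property is preserved at each step. Hence the two polymers of a pair with $A<0$ have disjoint supports. The total size of these supports is at most the original value of $|\La|$.

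At each step choose a pair with $A<0$ of minimal total size $k$. The step removes this pair. Any pair with $A'<0$ that it creates contains $m$, and so has total size larger than $k$. After finitely many steps no pair of size $k$ is left, and after finitely many more we reach a system with $A\ge0$. That case was settled in section 4.2.

\subsection{End of the proof}

Now let $\La\subset\PP$ be any finite set, with no assumption on $V(\g,\g)$. Replace each $\g\in\La$ by $N$ copies of activity $z_\g/N$. Distinct copies interact through $A$ and $M$ as their originals do, and each copy is declared incompatible with itself. The new system satisfies the hypotheses on $A$ and $M$ with the same $B$ and $L$.

Denote its partition functions by $\Xi^V_N(z)$ and $\Xi^W_N(z)$. They are obtained from $\Xi^V_\La$ and $\Xi^W_\La$ by multiplying the coefficient of $\prod_\g z_\g^{n_\g}$ by $\prod_\g n_\g!\binom N{n_\g}N^{-n_\g}$. This factor lies in $[0,1]$ and tends to $1$ as $N\to\infty$. Since $V$ is stable, with stability function $B+L$, both partition functions converge locally uniformly, together with their derivatives.

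In particular, for large $N$ we have $\Xi^W_N(-tR)>0$ for all $t\in[0,1]$, so $R/N$ lies in the convergence region of the new repulsive system. Applying section 4.3 and summing the first bound in \eqref{bounds} over the copies of $\g$, we get
\[
|\Xi^V_N(z)|\ge\Xi^W_N(-R),\qquad
\Big|\frac{z_\g\partial_\g\Xi^V_N(z)}{\Xi^V_N(z)}\Big|\le R_\g\frac{(\partial_\g\Xi^W_N)(-R)}{\Xi^W_N(-R)} .
\]
Letting $N\to\infty$ and using Lemma \ref{region} completes the proof. \qed

\remark The results carry over to particles in a bounded region $\La\subset\mathbb R^d$, with a measurable potential and constant $B$ and $L$. Inequality \eqref{dom} is pointwise, so it can simply be integrated. For Theorem \ref{ly}, replace the copies above by $N$ independent uniform points of $\La$, each of activity $z|\La|/N$. Every coefficient of the two partition functions converges almost surely, by the strong law for $U$-statistics with bounded kernel \cite{Ho}, and stability provides domination. The same limit then shows that there are no zeros for $|z|<e^{-L}R_+$, where $-R_+$ is the first negative zero of the gas with potential $V^+$ in $\La$.

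\section{Examples}

In sections 5.1 and 5.2 the polymers are the vertices of a graph. We take $V=+\infty$ on the diagonal, $V=-b<0$ on the edges, and $V=0$ otherwise. Then $\RR(V^+)=[0,1)^\PP$.

\subsection{Attraction cannot be ignored in general}

Let the graph be the rooted tree of depth $h$ in which each vertex other than the leaves has $d\ge2$ children. A forest has no more edges than vertices, so \eqref{stab} holds with $B\equiv b$. Let $r(d,b)$ be the supremum of those $r$ such that, for every $h$, the partition function has no zeros with $|z|e^{B}\le r$.

\begin{proposition}\label{tree}
We have $\displaystyle r(d,b)\ge\frac{d^d}{(d+1)^{d+1}}$ for all $b$, and $\displaystyle\limsup_{b\to\infty}r(d,b)\le\frac{(d-1)^{d-1}}{d^d}$.
\end{proposition}

Both bounds are asymptotic to $1/(ed)$ as $d\to\infty$, and the lower one comes from Theorem \ref{main}. So the region of that theorem cannot be dilated by any fixed factor larger than $1$ in this class of examples. Nor can $\RR(|V|)$ be replaced by $c\,\RR(V^+)$ for any fixed $c>0$.

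\begin{proof}
For the hard core gas on a finite graph of maximum degree at most $\Delta\geq2$, the constant vector $(\Delta-1)^{\Delta-1}/\Delta^\Delta$ lies in the convergence region \cite{Sh,SS}. The potential $|V|$ is bounded by such a hard core potential with $\Delta=d+1$. The lower bound thus follows from Lemma \ref{region} and Theorem \ref{main}.

For the upper bound, let $r_*=(d-1)^{d-1}/d^d=\max_{y>0}y(1+y)^{-d}$, fix $r>r_*$, and give all vertices the activity $z=re^{-b}$. Let $x_h$ be the total weight of the configurations containing the root, divided by that of the others. Then
\[
x_0=z,\qquad x_{h+1}=z\Big(\frac{1+e^bx_h}{1+x_h}\Big)^d,
\]
and this sequence is increasing. If $x_h\ge1$ for some $h$, changing the activity of the root to $-z/x_h$ produces a zero in the polydisk, so $r(d,b)\le r$.

Otherwise $x_h$ converges to some $x\le1$, and $y=e^bx$ satisfies $r=(1+x)^d\,y(1+y)^{-d}$. If $x\le e^{-b/2}$, this gives $r\le(1+e^{-b/2})^dr_*$. If $x>e^{-b/2}$, it gives $r\le2^dy^{1-d}\le2^de^{-b/2}$. Both are impossible for large $b$.
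\end{proof}

\subsection{Sharpness of Theorem \ref{ly}}

For a single edge we can take $L=b/2$. At equal activities the partition function is $1+2z+e^bz^2$, whose zeros lie on the circle $|z|=e^{-L}$. Hence $e^L$ cannot be replaced by $e^{\theta L}$ with $\theta<1$.

Next consider a star with centre $0$ and $k$ leaves, with $b=\log4$. We can take $L=\log2$ on the leaves and $L(0)=k\log2$. Let $R\equiv2/3$ and $\rho=Re^{-L}$. We have
\[
\partial_0\log\Xi^V_\PP\big|_{z_0=0}=\prod_{i=1}^k\Big(1+\frac{3z_i}{1+z_i}\Big).
\]
Summing the absolute values of its Taylor terms at $z_i=1/3$ gives $\rho_0\Pi^0_{V,\PP}(\rho)\ge\frac23(5/4)^k$, whereas $R_0\Pi^0_{V^+,\PP}(R)=2$. So in the region of Theorem \ref{ly} the densities are bounded uniformly in $k$, but the pinned series of absolute values is not.

\subsection{The BEG model with infinite range interactions}

The Blume--Emery--Griffiths model \cite{BEG} has spins $\sigma_x\in\{0,\pm1\}$, $x\in\mathbb Z^d$, and Hamiltonian
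\[
H=-\sum_{\{x,y\}}\big[J_{xy}\sigma_x\sigma_y+K_{xy}\sigma_x^2\sigma_y^2\big]+D\sum_x\sigma_x^2 ,\qquad J_{xy}\ge0,\quad K_{xy}\in\mathbb R .
\]
We assume only that $J=\frac12\sup_x\sum_{y\neq x}(J_{xy}+|K_{xy}|)$ is finite, and we put
\[
J_*=\tfrac12\sup_x\sum_{y\neq x}(J_{xy}+K_{xy})^+\le J .
\]

Take as polymers the pairs $(x,s)$ with $s=\pm1$, each of activity $e^{-\beta D}$. Polymers at the same site are incompatible, and $V((x,s),(y,t))=-\beta(J_{xy}st+K_{xy})$ for $x\ne y$. The polymer partition function is that of the spin model with free boundary conditions. Conditions \eqref{stab} and \eqref{loc} hold with $B=L=\beta J_*$.

For $W=|V|$ or $W=V^+$ let
\[
c(W)=\sup_{(x,s)}\ \sum_{y\ne x}\ \sum_{t=\pm1}\big(1-e^{-W((x,s),(y,t))}\big),\qquad
g(c)=\inf_{\mu>0}\Big(2+\frac1\mu\Big)e^{c\mu}.
\]
In a nonzero term of $\varphi^W_{(x,s)}$ at most one polymer sits at $x$. For constant $\mu$ this gives $\varphi^W_{(x,s)}(\mu)\le(1+2\mu)e^{c(W)\mu}$. By Corollary \ref{corfp}, the pinned series is therefore uniformly bounded if
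\[
e^{\beta(D-J_*)}>g(c(|V|)),
\]
where $c(|V|)\le4\beta J$. With the same polymers, the criterion of \cite{PY,U} has the strictly larger threshold $e(2+c)$ in place of $g(c)$; to compare them, take $\mu=1/(2+c)$.

By Theorem \ref{ly} and \eqref{fp}, the finite volume free energies per site are analytic in $D$, and locally bounded uniformly in the volume, on the larger domain
\[
e^{\beta({\rm Re}\,D-J_*)}>g(c(V^+)).
\]
If $K_{xy}\ge J_{xy}$ for all pairs, then $c(V^+)=0$, and this condition reads
\[
\beta\,({\rm Re}\,D-J_*)>\log2 ,
\]
whatever the strength and range of the interactions. The constant $\log2$ is optimal. Indeed, for $J_{xy}=0$ and a constant nearest neighbour $K_{xy}>0$, the model is the Ising lattice gas of activity $2e^{-\beta D}$. For $d\geq2$ and large $\beta$, its first order transition lies exactly on the line $\beta(D-J_*)=\log2$.

\end{document}
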